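# Mod $p$ representations of reductive $p$-adic groups: classification and adjoint functors without admissibility

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abe, Henniart and Vignéras computed the two adjoints of parabolic induction on irreducible admissible mod $p$ representations, and the subrepresentations of their parabolic inductions. We remove admissibility from these theorems and from the underlying classification in terms of supercuspidal representations. The formulas for the Jacquet functor and for ordinary parts remain true. The formula for the full right adjoint does not: we give a counterexample and prove the formula that replaces it.

## 1. Introduction

Let $F$ be a nonarchimedean local field of residue characteristic $p$, with valuation $v$. Let $G$ be the group of $F$-points of a connected reductive group, and let $k$ be any field of characteristic $p$. Representations are smooth and over $k$. **They are not assumed admissible.**

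### Previous results

For algebraically closed $k$, Abe, Henniart, Herzig and Vignéras [AHHV] classified the irreducible admissible representations as the representations $I_G(P,\sigma,Q)$ with $\sigma$ admissible supercuspidal. Abe, Henniart and Vignéras computed both adjoints of parabolic induction on these [AHV, Theorem 1.1]. They also determined the lattice of subrepresentations of $\operatorname{Ind}_P^G\tau$ for irreducible admissible $\tau$ [AHV, Theorem 3.2]. Henniart and Vignéras [HV] extended all of this to arbitrary $k$, still for admissible representations. To my knowledge these are the best general results.

Admissibility is a real restriction. Irreducible non-admissible representations were constructed by Le [Le], Ghate–Le–Sheth [GLS], Huang [Hu] and Le–Singh [LS]. For $p>7$ they exist for every $\mathrm{GL}_n(F)$ with $n>1$ and $F\ne\mathbb Q_p$. The papers [GLS] and [LS] prove irreducibility for particular representations of $\mathrm{GL}_n(F)$ induced from non-admissible ones. Hoff, Meier and Spieß [HMS] describe the right adjoint on all smooth representations in terms of inverse limits along Hecke operators.

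### Notation

Fix a maximal split torus $T$ with centralizer $Z$, and a minimal parabolic $B=ZU$. Let $\Delta$ be the set of simple roots and $\mathbb W$ the Weyl group. A subset $I\subset\Delta$ gives a standard parabolic $P_I=M_IN_I$, its opposite $\overline P_I=M_I\overline N_I$, and the Weyl group $\mathbb W_I$ of $M_I$. Let $M_I'$ be the group generated by $U\cap M_I$ and $\overline U\cap M_I$, and put $Z_\alpha=Z\cap M'_{\{\alpha\}}$.

For $I\subset J$, let $\operatorname{Ind}_I^J$ be parabolic induction from $M_I$ to $M_J$, with left adjoint $L_I^J$ and right adjoint $R_I^J$. We omit a superscript equal to $\Delta$. Let $\operatorname{Ord}_IV\subset R_IV$ be the part on which the maximal split central torus of $M_I$ acts locally finitely. This is Emerton's ordinary part with respect to $\overline P_I$ [Vi, Corollary 7.3].

For a representation $\sigma$ of $M_I$, put
$$\Delta(\sigma)=\{\alpha\in\Delta: Z_\alpha\text{ acts trivially on }\sigma\}.$$
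Suppose that $I\perp D$ and $A\subset D\subset\Delta(\sigma)$. Then $\sigma$ extends to a representation $e_D(\sigma)$ of $M_{I\cup D}$ trivial on $M'_D$. For $J\supset I\cup D$, put
$$\mathrm{St}^D_A=\operatorname{Ind}_{I\cup A}^{I\cup D}1\Big/\sum_{A\subsetneq A'\subset D}\operatorname{Ind}_{I\cup A'}^{I\cup D}1,
\qquad
\Pi^J(\sigma;D,A)=\operatorname{Ind}_{I\cup D}^J\big(e_D(\sigma)\otimes \mathrm{St}_A^D\big).$$
If $\Delta(\sigma)\perp I$, write $\Pi(\sigma,A)=\Pi(\sigma;\Delta(\sigma),A)$. This is $I_G(P_I,\sigma,P_{I\cup A})$ in the notation of [AHV].

For $I\subset J$, call $z\in T$ **$(I,J)$-contracting** if $\alpha(z)=1$ for $\alpha\in I$ and $v(\alpha(z))<0$ for $\alpha\in J\setminus I$. Such an element is central in $M_I$. A representation $W$ of $M_I$ is **$J$-finite** if some $(I,J)$-contracting $z$ *acts algebraically* on it, meaning that $h(z)W=0$ for some nonzero $h\in k[X]$.

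Every representation with a central character is $\Delta$-finite, as is every irreducible admissible representation. If $k$ is uncountable, *every* irreducible representation is $\Delta$-finite: its endomorphism ring is a division algebra of countable dimension, hence algebraic over $k$.

An irreducible representation of $M_J$ is **supercuspidal** if it is not a subquotient of $\operatorname{Ind}_I^J\tau$ with $I\subsetneq J$ and $\tau$ irreducible and $J$-finite. For admissible representations this agrees with the usual notion (§5).

### New results

**Theorem A (classification).** *If $\sigma$ is a supercuspidal representation of $M_I$, then $\Delta(\sigma)\perp I$. Consider the triples $(I,\sigma,A)$, where $\sigma$ is a $\Delta$-finite supercuspidal representation of $M_I$ up to isomorphism and $A\subset\Delta(\sigma)$. The map $(I,\sigma,A)\mapsto\Pi(\sigma,A)$ is a bijection from these triples onto the isomorphism classes of all irreducible smooth representations of $G$.*

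**Theorem B (induction).** *Let $\tau$ be an irreducible $\Delta$-finite representation of $M_J$. Using Theorem A for $M_J$, write $\tau=\Pi^J(\sigma;D\cap J,A)$ with $D=\Delta(\sigma)$. Then $\operatorname{Ind}_J\tau$ is multiplicity free of length $2^{|D\setminus J|}$, with constituents $\Pi(\sigma,A\cup A')$ for $A'\subset D\setminus J$. Its subrepresentations correspond, through their constituents, to the upper sets of subsets of $D\setminus J$.*

**Theorem C (adjoints).** *Let $\pi=\Pi(\sigma,A)$ be as in Theorem A and put $D=\Delta(\sigma)$. Suppose that the centre of $\operatorname{End}_G(\pi)$ is algebraic over $k$. For $J\supset I$, let $\pi_J$ be the irreducible representation $\Pi^J(\sigma;D\cap J,A\cap J)$. Then, for every $J\subset\Delta$,*
$$L_J\pi\cong\begin{cases}\pi_J&\text{if } I\cup(D\setminus A)\subset J,\\0&\text{otherwise,}\end{cases}
\qquad
\operatorname{Ord}_J\pi\cong\begin{cases}\pi_J&\text{if } I\cup A\subset J,\\0&\text{otherwise.}\end{cases}$$

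The hypothesis holds if $k$ is uncountable, if $\pi$ is admissible, or if $\operatorname{End}_G(\pi)=k$. It also holds for any irreducible $\pi$ regarded as a representation over the centre of its endomorphism ring. On admissible representations $R_J=\operatorname{Ord}_J$, so Theorem C contains [AHV, Theorem 1.1].

**Theorem D (the full right adjoint).**

1. *Let $\sigma$ be any smooth representation of $M_I$, let $I\perp D$, and let $A\subset D\subset\Delta(\sigma)$. Then*
$$R_J\Pi(\sigma;D,A)\cong\begin{cases}\Pi^J(R^I_{I\cap J}\sigma;\,D\cap J,\,A)&\text{if }A\subset J,\\0&\text{otherwise.}\end{cases}$$
2. *Suppose that $p\ge7$, that $F$ has residue field $\mathbb F_{p^2}$, and that $k$ is algebraically closed. Then $\mathrm{GL}_2(F)$ has a supercuspidal representation $\pi$ for which $R_\emptyset\pi$ has infinite length.*

Part 1 was known for admissible $\sigma$ [AHV, §6.1]. Part 2, with $k$ uncountable, shows that $\operatorname{Ord}$ cannot be replaced by $R$ in Theorem C.

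The main new step is Proposition 3, an argument about supports of Iwahori-fixed functions. It replaces the Satake transform and the change of weight theorem of [AHHV].

## 2. Quoted results and a preliminary lemma

We use the following facts, for $G$ and for its Levi subgroups.

**(F1)** Parabolic induction is exact and fully faithful, and $R_I\operatorname{Ind}_I\cong\mathrm{id}$ [Vi, Theorem 5.3].

**(F2)** On all smooth representations,
$$L_J\operatorname{Ind}_I\cong\operatorname{Ind}^J_{I\cap J}L^I_{I\cap J},\qquad R_J\operatorname{Ind}_I\cong\operatorname{Ind}^J_{I\cap J}R^I_{I\cap J}.$$
The first isomorphism sends the class of $f$ to the function $m\mapsto(\text{class of }f(m))$ on $M_J$ [AHV, Theorem 1.2 and §5.1].

**(F3)** If $I\perp D$, then $M'_D$ is normal in $M_{I\cup D}=M_IM'_D$ and commutes with $M'_I$. For a representation $W$ of $M_J$, put $D=\Delta(W)$ and $I=J\setminus D$. Then $I\perp D$ and $W=e_{J\cap D}(W|_{M_I})$ [AHV, §§2.1, 2.4].

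**(F4)** The representation $\mathrm{St}_A^D$ is trivial on $M'_I$ and on the centre of $M_{I\cup D}$. It has the following properties.

- As a representation of $M'_D$, it is admissible and absolutely irreducible, with commutant $k$. The constituents of $\operatorname{Ind}_{I\cup A}^{I\cup D}1$ are the $\mathrm{St}^D_{A'}$ with $A\subset A'\subset D$, each once. See [GK], [Ly] and [AHHV, II.8]. These objects are defined over $\mathbb F_p$, so the statements descend from $\bar k$ to $k$.
- The functions supported on the big cell inject into $\mathrm{St}^D_A$ [AHV, last corollary of §7.2, with $P_1=Q$].
- For $D'\subset D$, the representation $R^{I\cup D}_{I\cup D'}\mathrm{St}_A^D$ is $\mathrm{St}_A^{D'}$ if $A\subset D'$, and is $0$ otherwise [AHV, §6.1].

**(F5)** For any $\sigma$ as in Theorem D(1), the representation $L_J\Pi(\sigma;D,A)$ is $\Pi^J(L^I_{I\cap J}\sigma;D\cap J,A\cap J)$ if $D\subset A\cup J$, and is $0$ otherwise. This is [AHV, Theorem 6.1(i)] combined with (F2).

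By (F4) and the theory of isotypic modules, the functor $\sigma\mapsto e_D(\sigma)\otimes\mathrm{St}^D_A$ is fully faithful and induces a bijection on subrepresentations. Hence $\Pi^J(-;D,A)$ is exact and fully faithful. A central element of $M_J$ acts on $\Pi^J(\sigma;D,A)$ through its action on $\sigma$.

**Lemma 1.**

(a) *Let $I\subset J\subset J'$, and let $W$ be a $J$-finite representation of $M_I$. If some $(J,J')$-contracting element acts algebraically on $W$, then $W$ is $J'$-finite.*

(b) *Let $\sigma$ be a representation of $M_I$, with $I\perp A$, $A\subset\Delta(\sigma)$ and $I\cup A\subset J$. Then $\sigma$ is $J$-finite if and only if $e_A(\sigma)$ is.*

(c) *In (b), if $A\perp J\setminus A$ and $\sigma$ is $(J\setminus A)$-finite, then $e_A(\sigma)$ is $J$-finite.*

*Proof.* (a) If $z_0$ is $(I,J)$-contracting and $z$ is $(J,J')$-contracting, then $z_0z^n$ is $(I,J')$-contracting for large $n$. A product of commuting algebraic operators is algebraic.

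(b), (c) For $z\in T$, put $z^A=\prod_{w\in\mathbb W_A}w(z)$. Since $w(z)z^{-1}\in M'_A$, this element acts on $\sigma$ as $z^{|\mathbb W_A|}$. If $z$ is $(I,J)$-contracting, then $z^A$ is $(I\cup A,J)$-contracting. The same holds if $z$ is $(I,J\setminus A)$-contracting and $A\perp J\setminus A$. This proves (c) and one direction of (b).

If $z$ is $(I,I\cup A)$-contracting, so is $z^{|\mathbb W_A|}(z^A)^{-1}$, which acts trivially. Thus $\sigma$ is always $(I\cup A)$-finite, and (a) gives the other direction. ∎

## 3. The right adjoint

Call a compact open subgroup $K$ *good* if it has an Iwahori factorization for every standard parabolic, and if $t(K\cap\overline U)t^{-1}\subset K$ and $t^{-1}(K\cap U)t\subset K$ whenever $t\in T$ satisfies $v(\alpha(t))\le0$ for all $\alpha\in\Delta$. Good subgroups form a basis of neighbourhoods of $1$. The pro-$p$ Iwahori subgroups attached to the apartment of $T$ are good.

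Fix $P=MN=P_I$, an $(I,\Delta)$-contracting element $z$, and a good $K$. Put $\overline N_n=z^n(K\cap\overline N)z^{-n}$. For a representation $V$ of $G$, the operator
$$T_zx=\sum_{u\in\overline N_0/\overline N_1}uzx$$
acts on $V^{\overline N_0}$. It preserves $V^K$, because there it is $z$ followed by the trace from $K\cap zKz^{-1}$ to $K$.

Let $\mathcal O(V)=\operatorname{Hom}_{\overline N}(C_c^\infty(\overline N),V)$, with its natural action of $M$. For $\xi\in\mathcal O(V)$, put $x_n(\xi)=z^{-n}\xi(1_{\overline N_n})$. This identifies $\mathcal O(V)$ with the sequences $(x_n)_{n\ge0}$ in $V^{\overline N_0}$ such that $T_zx_{n+1}=x_n$. The element $z$ acts on such a sequence by $T_z$.

The next lemma is due to [HMS] for $p$-adic $F$; see [OV] for the pro-$p$ Iwahori case. We include a proof valid for all $F$.

**Lemma 2.** *Restricting the counit $\operatorname{Ind}_IR_IV\to V$ to functions supported on $P\overline N$ gives an $M$-equivariant embedding $R_IV\subset\mathcal O(V)$. The subspace $(R_IV)^{K\cap M}$ consists of the $\xi$ with $x_n(\xi)\in V^K$ for all $n$.*

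*Proof.* Put $Y=(K\cap M)N\backslash G$. By adjunction,
$$(R_IV)^{K\cap M}=\operatorname{Hom}_G(C_c^\infty(Y),V).$$
Let $K_n=z^nKz^{-n}$. The groups $K_n$ and $\overline N_n$ have the same image in $Y$; let $c_n$ be its characteristic function. For $m\le n$,
$$c_m=\sum_{u\in\overline N_m/\overline N_n}uc_n.\tag{1}$$

Let $\Omega\subset G$ be compact. Suppose that $g,g'\in\Omega$ and that the supports of $gc_n$ and $g'c_n$ meet. Then $g^{-1}g'\in\overline N_n(K\cap M)u\overline N_n$ for some $u\in N\cap K\Omega^{-1}\Omega K$. This compact subset of $N$ lies in $K_n$ for large $n$. So, for large $n$, the functions $gc_n$ with $g\in\Omega K_n/K_n$ have pairwise disjoint supports.

Any element of $C_c^\infty(Y)$ is a combination of these functions, for suitable $\Omega$ and large $n$. By (1), any relation among translates of the $c_m$ can be rewritten as a relation among the $gc_n$, with $g$ in a compact set independent of $n$. Therefore
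$$C_c^\infty(Y)=\varinjlim_n\ \text{c-Ind}_{K_n}^G1,$$
with transition maps given by (1).

A $G$-map $C_c^\infty(Y)\to V$ is thus a sequence of vectors $z^nx_n\in V^{K_n}$ with $T_zx_{n+1}=x_n$. This proves the description of the invariants. Shrinking $K$ gives the embedding. ∎

**Proof of Theorem D(1).** By (F2) we may assume $\Delta=I\sqcup D$. By transitivity of $R$, it suffices to treat the cases $J\supset I$ and $J\supset D$.

Put $X=e_D(\sigma)$ and $S=\mathrm{St}_A^D$, and apply Lemma 2 to $P_J$. In either case $N_J$ and $\overline N_J$ act trivially on one of $X,S$. Call that factor $V_1$ and the other $V_2$. We claim that
$$R_J(V_1\otimes V_2)=V_1\otimes R_JV_2\quad\text{inside }\mathcal O(V_1\otimes V_2).\tag{2}$$

Consider $\xi=\sum a_i\otimes\xi_i\in V_1\otimes\mathcal O(V_2)$, with the $a_i$ linearly independent. We have $x_n(\xi)=\sum z^{-n}a_i\otimes x_n(\xi_i)$. Every sufficiently small good $K$ fixes all the $z^{-n}a_i$, by the Iwahori factorization. By Lemma 2, $\xi$ lies in $R_J(V_1\otimes V_2)$ exactly when every $\xi_i$ lies in $R_JV_2$.

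It remains to show that each $\xi\in R_J(V_1\otimes V_2)$ lies in $V_1\otimes\mathcal O(V_2)$. Choose a good $K$ such that $K\cap M_J$ fixes $\xi$. The space $S_0=S^{K\cap M'_D}$ is finite-dimensional by (F4).

- If $J\supset D$, then $V_1=S$. The group $K\cap M'_D$ fixes $\xi$ and centralizes $\overline N_J$. So $\xi$ takes values in $X\otimes S_0$, which suffices.
- If $J\supset I$, then $V_1=X$, and every $x_n(\xi)$ lies in $X\otimes S_0$. Since $\overline N_J\subset M'_D$, the trace description shows that $T_z$ preserves $S_0$. The vectors $(z^n\otimes1)x_n(\xi)$ are compatible under $1\otimes T_z$. The Fitting decomposition of $S_0$ gives $\varprojlim(X\otimes S_0)=X\otimes\varprojlim S_0$, which suffices.

This proves (2). If $J\supset I$, we conclude by (F4). If $J\supset D$, then $M'_D$ acts trivially on $\mathcal O(X)=\mathcal O(\sigma)$, and $X^K=\sigma^{K\cap M_I}$ for good $K$. Lemma 2 then gives $R_JX=e_D(R^I_{I\cap J}\sigma)$, as required. ∎

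## 4. Subrepresentations of an induced representation

Let $\mathcal K$ be the parahoric subgroup of a special vertex in the apartment of $T$. Let $\mathcal I\subset\mathcal K$ be the pro-$p$ Iwahori subgroup containing $\mathcal K\cap\overline U$. We use two standard facts of Bruhat–Tits theory.

**(B1)** We have $G=\bigsqcup_{w\in\mathbb W_I\backslash\mathbb W}P_Iw\mathcal I$. For every $J$ and $w\in\mathbb W$, we have $M_J=(M_J\cap w^{-1}Bw)\,\mathbb W_J\,(\mathcal I\cap M_J)$.

**(B2)** For $\alpha\in\Delta$, let $\mathcal K_\alpha$ be generated by the two groups $U^0_{\pm\alpha}=U_{\pm\alpha}\cap\mathcal K$. It contains a representative $n_\alpha$ of $s_\alpha$, which exchanges these groups. Moreover $\mathcal I=U^0_{-\alpha}\mathcal I_\alpha$ for a subgroup $\mathcal I_\alpha$ normalized by $\mathcal K_\alpha$. (It is the inverse image of the unipotent radical of the opposite parabolic of type $\alpha$ in the reductive quotient of $\mathcal K$.)

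We repeatedly use that a nonzero representation of a pro-$p$ group has a nonzero fixed vector. Applying this to spans of translates is a familiar device; see for example [Pa].

**Proposition 3.** *Let $W$ be a $\Delta$-finite representation of $M_I$, and let $\pi\subset\operatorname{Ind}_IW$ be a nonzero subrepresentation. There is a subset $J\subset\Delta$ such that:*

1. *$R_J\pi$ contains a nonzero $\Delta$-finite subrepresentation;*
2. *$N_I\cap M_J$ acts trivially on $R_J\pi$;*
3. *either $J=I$ or $J\not\subset I$.*

*Proof.* Write $P=MN=P_I$. Choose an $(I,\Delta)$-contracting $z$ and a polynomial $h$ with $h(z)W=0$ and $h(0)\ne0$. Define a cocharacter $\lambda$ by $\langle\beta,\lambda\rangle=-v(\beta(z))$. It is dominant, with stabilizer $\mathbb W_I$.

For $\mu=w^{-1}\lambda$, put $X_\mu=Pw\mathcal I$. For $f\in\pi^{\mathcal I}$, let $S(f)\subset\mathbb W\lambda$ be the set of $\mu$ such that $f$ is nonzero on $X_\mu$.

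**Step 1: a function of minimal support.** Let $\rho$ be the sum of the positive roots. Choose $0\ne f\in\pi^{\mathcal I}$ such that $S=S(f)$ has minimal cardinality and, subject to this, $\sum_{\mu\in S}\langle\rho,\mu\rangle$ is maximal. Put
$$J_0=\{\alpha\in\Delta:\mathcal K_\alpha\text{ fixes }f\}.$$
Then $S$ is stable under $\mathbb W_{J_0}$.

Let $\alpha\in\Delta\setminus J_0$. Then $f$ is not fixed by $U^0_\alpha$, so $n_\alpha f$ is not fixed by $U^0_{-\alpha}$. Consider the span of the vectors $(u-1)n_\alpha f$ with $u\in U^0_{-\alpha}$. It is nonzero, stable under $U^0_{-\alpha}$, and fixed by $\mathcal I_\alpha$. Hence it contains some $0\ne f'\in\pi^{\mathcal I}$.

Since $f'\in k[\mathcal K_\alpha]f$, (B1) gives $S(f')\subset S\cup s_\alpha S$. If $\mu=w^{-1}\lambda$ and $\langle\alpha,\mu\rangle<0$, then $wU_{-\alpha}w^{-1}\subset N$. Every $(u-1)n_\alpha f$ then vanishes at $w$, so $\mu\notin S(f')$. Thus
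$$S(f')\subset d(S),\qquad d(\mu)=\begin{cases}\mu&\text{if }\langle\alpha,\mu\rangle\ge0,\\ s_\alpha\mu&\text{otherwise.}\end{cases}$$
Minimality of $|S|$ shows that $d$ maps $S$ bijectively onto $S(f')$. If $d(\mu)\ne\mu$, then $\langle\rho,d(\mu)\rangle>\langle\rho,\mu\rangle$. So maximality gives
$$\langle\alpha,\mu\rangle\ge0\qquad(\mu\in S,\ \alpha\in\Delta\setminus J_0).\tag{3}$$

Every $\mathbb W_{J_0}$-orbit in $S$ contains a $J_0$-dominant element. By (3) this element is dominant, so it equals $\lambda$. Therefore $S=\mathbb W_{J_0}\lambda$. Put
$$J=J_0\cup\{\beta\in\Delta:\langle\beta,\mu\rangle=0\text{ for all }\mu\in S\},
\qquad y=\prod_{w\in\mathbb W_{J_0}}w(z).$$
Then $S=\mathbb W_J\lambda$.

The element $y$ is $(J,\Delta)$-contracting. Indeed, for $\beta\in J_0$ we have $\sum_{w}w^{-1}\beta=0$. For $\beta\in J\setminus J_0$, every $w^{-1}\beta$ is a root of $M$. In both cases $\beta(y)=1$. For $\beta\in\Delta\setminus J$, (3) gives $v(\beta(y))<0$.

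If $J\subset I$, then $S=\{\lambda\}$, so $J=I$. This proves assertion 3.

Put $\overline N^0=\overline N_J\cap\mathcal K$. By (B1) and the Iwahori factorization,
$$\bigcup_{\mu\in S}X_\mu=PM_J\overline N^0.\tag{4}$$

**Step 2: if $\phi\in\pi$ is supported in $P\overline P_J$ and vanishes on $\overline N_J$, then $\phi=0$.**

Since $P\cap\overline P_J=(P\cap M_J)(M\cap\overline N_J)$, there is a continuous $\overline P_J$-equivariant projection
$$q:P\backslash P\overline P_J\longrightarrow(P\cap M_J)\backslash M_J.$$
Its fibre over the base point $o$ is $P\backslash P\overline N_J$. Let $C\subset P\backslash G$ be the support of $\phi$. Then $q(C)$ is compact and does not contain $o$.

We have $q(X_\lambda)=o(\mathcal K\cap\overline U\cap M_J)$. Choose $t\in T$ such that $t^{-1}(\mathcal K\cap\overline U\cap M_J)t$ is small enough for $q(X_\lambda)t$ to miss $q(C)$. Multiplying $t$ by a power of $y$ preserves this property. With a large power, compactness of $C$ also gives $Ct^{-1}\subset PM_J\overline N^0$.

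By (4), $t\phi$ is now supported in $\bigcup_{\mu\in S\setminus\{\lambda\}}X_\mu$. If $\phi\ne0$, a nonzero $\mathcal I$-fixed vector in $k[\mathcal I]t\phi$ contradicts the minimality of $|S|$.

**Step 3: assertion 1.** For $t\in T$ with $t\overline N^0t^{-1}\subset\overline N^0$, let
$$T_t=\sum_{u\in\overline N^0/t\overline N^0t^{-1}}ut$$
act on $\pi^{\overline N^0}$. These operators satisfy $T_tT_{t'}=T_{tt'}$.

Let $\mathcal F\subset\pi^{\overline N^0}$ be the subspace of functions supported in $PM_J\overline N^0$. It contains $f$ and is stable under $T_z$. The description of $P\cap\overline P_J$ gives
$$\overline N_J\cap PM_J\overline N^0=(M\cap\overline N_J)\overline N^0.\tag{5}$$
So a function $\phi\in\mathcal F$ with $\phi(1)=0$ vanishes on $\overline N_J$. By Step 2, evaluation at $1$ is injective on $\mathcal F$.

For $\phi\in\mathcal F$ we have $(T_z\phi)(1)=z\sum_u\phi(z^{-1}uz)$. By (5), a nonzero term has $u\in m\,z\overline N^0z^{-1}$ for some $m\in M\cap\overline N^0$. Since $z$ centralizes $m$, only the trivial coset contributes. Hence $(T_z\phi)(1)=z\phi(1)$, and consequently $h(T_z)f=0$.

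Each $w\in\mathbb W_{J_0}$ has a representative in $\mathcal K\cap M_J$ that fixes $f$. It normalizes $\overline N^0$ and conjugates $T_z$ to $T_{w(z)}$. Thus $h(T_{w(z)})f=0$ for all such $w$.

The commuting operators $T_{w(z)}$ therefore generate from $f$ a finite-dimensional space on which they are all invertible. Their product $T_y$ is then invertible on the finite-dimensional space $k[T_y]f\subset\pi^{\mathcal I}$. By Lemma 2, the sequence $(T_y^{-n}f)_n$ is a nonzero vector of $R_J\pi$ killed by a nonzero polynomial in $y$. Since $y$ is central in $M_J$, assertion 1 follows.

**Step 4: assertion 2.** Put $Y=R_J\pi$ and $Y_0=\ker(Y\to Y_{N\cap M_J})$. Let $\epsilon:\operatorname{Ind}_JY\to\pi$ be the counit. The map $\psi\mapsto\epsilon(\psi)(1)\in W$ factors through the $N$-coinvariants. By (F2), it kills every $\psi$ with $\psi(M)\subset Y_0$.

Let $\psi$ be supported in $P_J\overline N_J$, with $\psi(\overline N_J)\subset Y_0$. We have
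$$M\cap P_J\overline N_J=(M\cap P_J)(M\cap\overline N_J),$$
and $Y_0$ is stable under $M\cap M_J$. Hence $\psi(M)\subset Y_0$. The same applies to all $\overline N_J$-translates of $\psi$, so $\epsilon(\psi)$ vanishes on $\overline N_J$.

If $\epsilon(\psi)(g)\ne0$, then $\psi(mg)\ne0$ for some $m\in M$. So $g\in MP_J\overline N_J\subset P\overline P_J$. Step 2 now gives $\epsilon(\psi)=0$. Thus $Y_0$ maps to zero in $\mathcal O(\pi)$, and $Y_0=0$ by Lemma 2. ∎

**Corollary 4.** *In Proposition 3, suppose that $R_I\pi=0$. Then there are $\alpha\in\Delta\setminus I$, a subset $I_1\subset I$, and a nonzero $I$-finite subrepresentation of $R^I_{I_1}W$ on which $Z_\alpha$ acts trivially.*

*Proof.* We have $J\ne I$, so we can choose $\alpha\in J\setminus I$. The group $U_\alpha$ acts trivially on $R_J\pi$. Hence so do its conjugate $U_{-\alpha}$ and the group $Z_\alpha$.

By (F2), $R_J\pi\subset\operatorname{Ind}^J_{I\cap J}R^I_{I\cap J}W$. Take $I_1=I\cap J$, and evaluate at $1$ the subrepresentation in assertion 1. The image is nonzero. It is $I$-finite because a $(J,\Delta)$-contracting element is $(I\cap J,I)$-contracting. ∎

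## 5. Proofs of Theorems A and B

Call a representation $\sigma$ of $M_I$ *non-ordinary* if, for every $I_0\subsetneq I$, the representation $R^I_{I_0}\sigma$ has no nonzero $I$-finite subrepresentation. Equivalently, $h(z)$ is injective on $R^I_{I_0}\sigma$ for every $(I_0,I)$-contracting $z$ and every $h\ne0$. This property passes to subrepresentations.

**Proposition 5.** *Let $\sigma\ne0$ be a $\Delta$-finite non-ordinary representation of $M_I$. Suppose that $D=\Delta(\sigma)$ is disjoint from $I$, and that $\Delta(\sigma')=D$ for every nonzero subrepresentation $\sigma'\subset\sigma$. Let $A\subset D$. Then every nonzero subrepresentation $\pi\subset\Pi(\sigma;D,A)$ contains $\Pi(\sigma';D,A)$ for some nonzero $\sigma'\subset\sigma$.*

*Proof.* By (F3), $I\perp D$. The representation $W=e_D(\sigma)\otimes\mathrm{St}^D_A$ is $\Delta$-finite by Lemma 1(b). By (F1), $W'=R_{I\cup D}\pi$ is a subrepresentation of $W$, and $\operatorname{Ind}_{I\cup D}W'\subset\pi$. Since $W'$ has the form $e_D(\sigma')\otimes\mathrm{St}^D_A$, it suffices to show that $W'\ne0$.

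Suppose that $W'=0$. Corollary 4 gives $\alpha\notin I\cup D$, a subset $I_1\subset I\cup D$, and a nonzero $(I\cup D)$-finite subrepresentation $Y\subset R^{I\cup D}_{I_1}W$ fixed by $Z_\alpha$. By Theorem D(1), $A\subset I_1$ and
$$Y=e_{D\cap I_1}(\sigma')\otimes\mathrm{St}_A^{D\cap I_1},\qquad 0\ne\sigma'\subset R^I_{I\cap I_1}\sigma.$$
An $(I_1,I\cup D)$-contracting element is $(I\cap I_1,I)$-contracting and acts trivially on the Steinberg factor. So $\sigma'$ is $I$-finite. Since $\sigma$ is non-ordinary, we get $I\subset I_1$ and $\sigma'\subset\sigma$.

Each $a\in Z_\alpha$ acts trivially on the tensor product $Y$, so it acts on the two factors by mutually inverse scalars. The functions supported on the big cell inject into the Steinberg factor, and $a$ preserves their values at $1$. Both scalars are therefore $1$. Thus $\alpha\in\Delta(\sigma')=D$, a contradiction. ∎

Call a representation $\sigma$ of $M_I$ *basic* if it is irreducible and non-ordinary and $\Delta(\sigma)\cap I=\emptyset$. Then $\Delta(\sigma)\perp I$ by (F3). We first prove Theorems A and B with "basic" in place of "supercuspidal", and then show that the two notions agree.

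For $I\perp D$ and $A\subset D\subset\Delta(\sigma)$, put
$$E_A(\sigma)=\operatorname{Ind}_{I\cup A}e_A(\sigma)=\operatorname{Ind}_{I\cup D}\big(e_D(\sigma)\otimes\operatorname{Ind}_{I\cup A}^{I\cup D}1\big).$$
Then $\Pi(\sigma;D,A)=E_A(\sigma)/\sum_{A\subsetneq A'\subset D}E_{A'}(\sigma)$.

**Irreducibility.** For basic $\Delta$-finite $\sigma$, Proposition 5 shows that $\Pi(\sigma,A)$ is irreducible.

**Uniqueness.** Let $\pi=\Pi(\sigma,A)$ with $\sigma$ basic and $\Delta$-finite. Theorem D(1) gives $R_J\pi=0$ unless $A\subset J$.

Suppose that $A\subset J$ and $I\not\subset J$, and let $z$ be $(J,\Delta)$-contracting. Every nonzero polynomial in $z$ is injective on $R^I_{I\cap J}\sigma$, and hence on $R_J\pi$. Consequently:
$$R_J\pi\text{ has no nonzero }\Delta\text{-finite subrepresentation unless }I\cup A\subset J.\tag{6}$$
On the other hand, $R_{I\cup A}\pi=e_A(\sigma)$, which is $\Delta$-finite by Lemma 1(b). So $\pi$ determines $I\cup A$ and $e_A(\sigma)$. It then determines $\Delta(\sigma)=\Delta(e_A(\sigma))$, and hence $I$, $A$ and $\sigma$.

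**Exhaustion.** Let $\pi$ be any irreducible representation of $G$. Choose $J$ minimal such that $R_J\pi$ contains a nonzero $\Delta$-finite subrepresentation $W$. The set $J=\Delta$ qualifies, with $z=1$, so such a $J$ exists.

Replace $W$ by a nonzero subrepresentation for which $D=\Delta(W)$ is maximal. All nonzero subrepresentations of $W$ then have the same set $D$. Put $I=J\setminus D$ and $A_0=J\cap D$. By (F3), $W=e_{A_0}(\sigma)$ for a representation $\sigma$ of $M_I$. It is $\Delta$-finite by Lemma 1(b).

We check that $\sigma$ is non-ordinary. Suppose that $0\ne\sigma_0\subset R^I_{I_0}\sigma$ is $I$-finite, with $I_0\subsetneq I$. Theorem D(1) gives
$$e_{A_0}(\sigma_0)\subset R^J_{I_0\cup A_0}W\subset R_{I_0\cup A_0}\pi.$$
The left side is $J$-finite by Lemma 1(c). A $(J,\Delta)$-contracting element acting algebraically on $W$ is central in $M_J$, so it also acts algebraically on $R^J_{I_0\cup A_0}W\subset\mathcal O(W)$. By Lemma 1(a), the left side is $\Delta$-finite. This contradicts the minimality of $J$.

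Adjunction gives a map $E_{A_0}(\sigma)\to\pi$. For $0\ne\sigma'\subset\sigma$, let $\mathcal A(\sigma')$ be the set of $A$, with $A_0\subset A\subset D$, such that this map is nonzero on $E_A(\sigma')$. This finite set contains $A_0$, and it can only decrease when $\sigma'$ decreases. After shrinking $\sigma$, we may assume it is the same for all nonzero $\sigma'\subset\sigma$.

Take $A$ maximal in this set. We obtain a map $\Pi(\sigma;D,A)\to\pi$ that is nonzero on $\Pi(\sigma';D,A)$ for every nonzero $\sigma'\subset\sigma$. By Proposition 5 it is injective, hence an isomorphism. Since $\Pi(-;D,A)$ is exact and faithful, $\sigma$ is irreducible. So $\sigma$ is basic.

**The lattice.** Write $\tau=\Pi^J(\sigma;D\cap J,A)$, with $\sigma$ basic and $J$-finite and $D=\Delta(\sigma)$. A $(J,\Delta)$-contracting element acting algebraically on $\tau$ does so on $\sigma$. By Lemma 1(a), $\sigma$ is $\Delta$-finite.

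For $C\subset D$, abbreviate $E_C=E_C(\sigma)$ and $\Pi_C=\Pi(\sigma,C)$. The $\Pi_C$ are irreducible and pairwise non-isomorphic. By (F4), $E_C$ has the constituents $\Pi_{C'}$ with $C\subset C'\subset D$, each once.

If $C'\not\subset C$, Theorem D(1) gives
$$\operatorname{Hom}_G(E_C,\Pi_{C'})=\operatorname{Hom}_{M_{I\cup C}}(e_C(\sigma),R_{I\cup C}\Pi_{C'})=0.$$
Thus $\Pi_C$ is the only irreducible quotient of $E_C$.

Let $X\subset E_\emptyset$ be a subrepresentation having $\Pi_C$ as a constituent. By multiplicity one, $E_\emptyset/X$ does not have that constituent. So $E_C\to E_\emptyset/X$ is zero, and $E_C\subset X$. The subrepresentations of $E_\emptyset$ are therefore the sums of the $E_C$, and they correspond to the upper sets of subsets of $D$.

Finally, exactness and transitivity of induction give
$$\operatorname{Ind}_J\tau=E_A\Big/\sum_{\alpha\in(D\cap J)\setminus A}E_{A\cup\{\alpha\}}.$$
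Its constituents are the $\Pi_C$ with $C\cap J=A$, and its lattice is the one stated in Theorem B.

**Basic equals supercuspidal.** A non-basic irreducible representation of $G$ is some $\Pi(\sigma,A)$ with $I\ne\Delta$. It is a subquotient of $\operatorname{Ind}_I\sigma$, so it is not supercuspidal.

Conversely, let $J\ne\Delta$ and let $\tau$ be irreducible and $\Delta$-finite. Every irreducible subquotient of $\operatorname{Ind}_J\tau$ has a triple with $I\subset J$. By uniqueness it is not basic. The same arguments apply to each Levi subgroup. This completes the proofs of Theorems A and B. ∎

If $\Pi(\sigma,A)$ is admissible, then so is $\sigma$, because $e_A(\sigma)=R_{I\cup A}\Pi(\sigma,A)$ and $R$ preserves admissibility [AHV, Theorem 4.11]. So our definition of supercuspidal agrees with the usual one on admissible representations.

## 6. Proof of Theorem C

**Proposition 6.** *Let $\pi$ be a supercuspidal representation of $G$ such that the centre of $\operatorname{End}_G(\pi)$ is algebraic over $k$. Then $L_J\pi=0$ for all $J\ne\Delta$.*

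*Proof.* Suppose that $L_J\pi\ne0$. Since $G=P_J\mathcal K$, this representation is finitely generated, so it has an irreducible quotient $\tau$. Adjunction gives $\pi\hookrightarrow\operatorname{Ind}_J\tau$.

We do not know that $\tau$ is $\Delta$-finite over $k$, so we change the field. Let $k'$ be the centre of $\operatorname{End}_{M_J}(\tau)$. Over $k'$, the representation $\tau$ is irreducible and has a central character. By Theorem B over $k'$, the representation $\operatorname{Ind}_J\tau$ has a finite composition series. Hence $\pi$ embeds $k$-linearly in one of its factors $X=\Pi(\sigma;D,A)$, where $\sigma$ is a $k'$-representation of $M_I$ and $I\subset J$.

Since $X$ is irreducible over $k'$, we have $X=\sum_{c\in k'}c\pi$. So $X$ is semisimple over $k$, and $\pi$ is a direct summand. The functor $\Pi(-;D,A)$ commutes with restriction of scalars and is exact and fully faithful. Therefore $\pi\cong\Pi(\sigma_0;D,A)$ for an irreducible $k$-representation $\sigma_0$ that is a direct summand of $\sigma$, and
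$$\operatorname{End}_{M_I}(\sigma_0)=\operatorname{End}_G(\pi).$$

Central elements of $M_I$ act through the centre of this ring, hence algebraically. Thus $\sigma_0$ is $\Delta$-finite. But $\pi$ is a subquotient of $\operatorname{Ind}_I\sigma_0$ and $I\ne\Delta$, a contradiction. ∎

Now let $\pi=\Pi(\sigma,A)$ be as in Theorem C. By full faithfulness, $\operatorname{End}_{M_I}(\sigma)=\operatorname{End}_G(\pi)$. Proposition 6 for $M_I$ gives $L^I_{I\cap J}\sigma=0$ unless $I\subset J$. The formula for $L_J\pi$ follows from (F5).

By (6), $\operatorname{Ord}_J\pi=0$ unless $I\cup A\subset J$. In the remaining case, Theorem D(1) gives $R_J\pi=\pi_J$. Each element of the split central torus of $M_J$ acts algebraically on $\pi_J$, and that torus is finitely generated modulo any open subgroup. So it acts locally finitely, and $\operatorname{Ord}_J\pi=\pi_J$. The representation $\pi_J$ is irreducible by Theorem A for $M_J$. ∎

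## 7. Proof of Theorem D(2)

The construction uses the method of diagrams [BP] and the two cycles of weights that appear in [GLS].

Let $G=\mathrm{GL}_2(F)$ and $K=\mathrm{GL}_2(\mathcal O_F)$, and let $\varpi$ be a uniformizer. Take $B$ lower triangular, so that $\mathcal I$ is the usual upper pro-$p$ Iwahori subgroup. Let $H$ be the group of diagonal Teichmüller matrices, and write $\chi^s$ for the Weyl conjugate of a character $\chi$ of $H$. Put
$$z=\begin{pmatrix}\varpi&0\\0&1\end{pmatrix},\qquad
\omega=\begin{pmatrix}0&1\\ \varpi&0\end{pmatrix},\qquad
\Sigma=\sum_{c\in\mathbb F_{p^2}}\begin{pmatrix}[c]&1\\1&0\end{pmatrix}.$$
On $\mathcal I$-invariants we have $T_z=\Sigma\omega$.

**Lemma 7.** *Let $V_0$ be a representation of $K$ of countable dimension. Let $(a_j,b_j)$ be pairs of $H$-eigenvectors in $V_0^{\mathcal I}$ with characters $(\chi_j,\chi_j^s)$. Suppose that all these vectors together are linearly independent. Then $V_0$ embeds in a representation of $G/\varpi^{\mathbb Z}$ in which $\omega a_j=b_j$ for all $j$.*

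*Proof.* Let $E$ be a vector space of countably infinite dimension. Embed $V_0$ by orbit maps in $\Omega=C^\infty(K,V_0\oplus E)$. As a representation of $H\mathcal I$, the space $\Omega$ is smoothly induced from the trivial subgroup. Hence $\Omega\cong\operatorname{Ind}_H^{H\mathcal I}\Omega^{\mathcal I}$, compatibly with $\mathcal I$-invariants.

Every character of $H$ has countably infinite multiplicity in $\Omega^{\mathcal I}/V_0^{\mathcal I}$. So $a_j\leftrightarrow b_j$ extends to an involution of $\Omega^{\mathcal I}$ exchanging the $\chi$- and $\chi^s$-eigenspaces for all $\chi$. Working modulo $\varpi^{\mathbb Z}$, this makes $\Omega^{\mathcal I}$ a representation of $H\langle\omega\rangle$. Inducing it to $\mathcal I\rtimes H\langle\omega\rangle$ extends the action of $H\mathcal I$ on $\Omega$.

The group $G/\varpi^{\mathbb Z}$ is the amalgam of $K$ and $\mathcal I\rtimes H\langle\omega\rangle$ along $H\mathcal I$. So the two actions combine. ∎

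Up to twist by a character of the determinant, an irreducible representation of $K$ (a *weight*) is $\mathrm{Sym}^{r_0}\otimes(\mathrm{Sym}^{r_1})^{\mathrm{Frob}}$. Call $(r_0,r_1)$ its type.

Let $\tau$ be a weight with $1\le r_0,r_1\le p-3$, and let $\chi$ be the character of $H$ on the line $\tau^{\mathcal I}$. The principal series $\mathcal P(\tau)=\operatorname{Ind}_{H\mathcal I}^K\chi^s$ has a standard $\mathcal I$-fixed generator $b$ of character $\chi^s$. By [BP, §2, in particular Theorem 2.4]:

- the socle of $\mathcal P(\tau)$ is $\tau$, and $\Sigma b$ spans $\tau^{\mathcal I}$;
- the socle of $\mathcal C(\tau)=\mathcal P(\tau)/\tau$ is a sum $\tau^+\oplus\tau^-$ of two weights, of types $(r_0-1,\,p-2-r_1)$ and $(p-2-r_0,\,r_1-1)$ respectively.

Fix $\tau$ of type $(2,2)$. Applying $+$ and $-$ alternately gives the types
$$(2,2)\xrightarrow{+}(1,p-4)\xrightarrow{-}(p-3,p-5)\xrightarrow{+}(p-4,3)\xrightarrow{-}(2,2),$$
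$$(2,2)\xrightarrow{-}(p-4,1)\xrightarrow{+}(p-5,p-3)\xrightarrow{-}(3,p-4)\xrightarrow{+}(2,2).$$
All entries are in the permitted range because $p\ge7$. The operations commute with twisting, and there are finitely many twists. So both alternating sequences of weights are periodic.

Define weights $\tau_0,\tau_1,\dots$ as follows. Start at $\tau_0=\tau^-$ and follow the second sequence until it returns to $\tau$. Then follow the first sequence forever. Put $\mathcal C_i=\mathcal C(\tau_i)$, with standard generator $c_i$. Its socle has $\tau_{i+1}$ as one summand; let $y_{i+1}$ span the $\mathcal I$-invariants of that summand. For infinitely many indices $i_1<i_2<\cdots$, the other summand is $\tau_0$.

For $n\ge0$, take a copy $\mathcal P_n$ of $\mathcal P(\tau_0)$ with generator $b_n$. Put $x_n=\Sigma b_n$ and $y_0=x_0$. Form $V_0$ from $\bigoplus_i\mathcal C_i\oplus\bigoplus_n\mathcal P_n$ by identifying, for each $n\ge1$, the socle of $\mathcal P_n$ with that other summand $\tau_0\subset\mathcal C_{i_n}$.

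The vectors $x_n,b_n,c_n,y_{n+1}$ $(n\ge0)$ remain linearly independent in $V_0$. Lemma 7 embeds $V_0$ in a representation of $G$ in which
$$\omega y_i=c_i,\qquad\omega x_{n+1}=b_n\qquad(i,n\ge0).$$
It follows that
$$T_zx_{n+1}=x_n,\qquad T_zx_0=\Sigma c_0=0.\tag{7}$$

By induction on $i$, the cyclic representation $k[G]x_0$ contains every $\mathcal C_i$. It therefore contains every $x_n$. Let $\pi$ be an irreducible quotient of it. The image of the generator $x_0$ is nonzero, so (7) and Lemma 2 give $R_\emptyset\pi\ne0$.

By (7), the images of the $x_n$ are linearly independent in $\pi^{\mathcal I}$, so $\pi$ is not admissible. Irreducible representations of $T$ are characters, by the Nullstellensatz, and irreducible subquotients of principal series are admissible [AHV, Theorem 3.1]. Hence $\pi$ is supercuspidal.

By §5, $\pi$ is non-ordinary, so $R_\emptyset\pi$ is a nonzero torsion-free $k[z]$-module. It is therefore infinite-dimensional, and so has infinite length as a representation of $T$. ∎
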